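# Stable integral simplicial volume of 3-manifolds with arbitrary boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stable integral simplicial volume of a prime 3-manifold with infinite fundamental group exceeds its simplicial volume by at most ten times the simplicial volume of the boundary. This extends the approximation theorem of Fauser, Löh, Moraschini and Quintanilha from toroidal to arbitrary boundary. A linear error term is necessary: we construct compact hyperbolic 3-manifolds with geodesic boundary for which integral approximation fails.

## 1. Introduction

Let $M$ be an oriented compact connected manifold. Its *simplicial volume* $\|M,\partial M\|$ is the infimum of the norms $|c|_1$ of its real relative fundamental cycles [Gr]. Allowing only integral cycles gives $\|M,\partial M\|_{\mathbb Z}$. The *stable integral simplicial volume* is
$$\|M,\partial M\|_{\mathbb Z}^\infty=\inf\Bigl\{\tfrac1d\,\|M',\partial M'\|_{\mathbb Z}\ \Bigm|\ M'\to M\text{ a covering of finite degree }d\Bigr\}.$$

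### 1.1. The approximation problem in dimension three

One always has $\|M,\partial M\|\le\|M,\partial M\|_{\mathbb Z}^\infty$, and equality is called *integral approximation*. It holds for closed hyperbolic 3-manifolds [FLPS] and fails for closed hyperbolic manifolds of higher dimension [FFM].

Fauser, Löh, Moraschini and Quintanilha proved it for all prime 3-manifolds with infinite fundamental group and **empty or toroidal boundary** [FLMQ, Theorem 1]. They also found connected sums for which it fails.

Less is known when the boundary has higher genus. Bucher, Frigerio and Pagliantini computed the simplicial volume of handlebodies and of products of a surface with an interval [BFP]. For hyperbolic manifolds with geodesic boundary, the simplicial volume is strictly larger than $\operatorname{vol}/v_3$ [Ju], although the ratio is close to $1$ if the boundary is relatively small [FP]. Here $v_3=1.0149\ldots$ is the volume of a regular ideal tetrahedron.

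We determine, up to a constant factor, how far approximation can fail in terms of the size of the boundary.

### 1.2. Main approximation result

We write $DM$ for the double of $M$. For closed $M$, it consists of two copies of $M$.

**Theorem 1** (approximation with arbitrary boundary). *Let $M$ be an oriented compact connected prime 3-manifold with infinite fundamental group. Then*
$$\tfrac12\|DM\|\le\|M,\partial M\|\le\|M,\partial M\|_{\mathbb Z}^\infty\le\tfrac12\|DM\|+10\,\|\partial M\|.$$

Here $\|\partial M\|=4|\chi(M)|$. This vanishes exactly when the boundary is empty or toroidal. That case is the theorem of [FLMQ], which we use in the proof. Since $\|\partial M\|\le\frac43\|M,\partial M\|$ by [BFP], we obtain:

**Corollary 2.** *Every manifold as in Theorem 1 satisfies $\|M,\partial M\|_{\mathbb Z}^\infty\le15\,\|M,\partial M\|$.*

### 1.3. Non-approximation results

One would like to remove the error term and obtain approximation for all aspherical 3-manifolds with infinite fundamental group. This is impossible.

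**Theorem 3** (failure of approximation). *There is an oriented compact connected hyperbolic 3-manifold $M$ with non-empty totally geodesic boundary such that*
$$\|M,\partial M\|<\|M,\partial M\|_{\mathbb Z}^\infty.$$

**Corollary 4** (the error is linear). *Let $E(t)$ be the supremum of $\|M,\partial M\|^\infty_{\mathbb Z}-\|M,\partial M\|$ over all $M$ as in Theorem 1 with $\|\partial M\|\le t$. There is $\kappa>0$ such that $\kappa t\le E(t)\le10t$ for all large $t$.*

We do not determine the best constants. Our examples have large boundary, and we do not know whether approximation can fail when the boundary is a single surface of genus two.

### 1.4. Strategy of the proofs

A *regular tiling* is a tiling of $\mathbb H^3$ generated by reflecting a regular ideal tetrahedron in its faces.

For Theorem 1, we intersect a random regular tiling with a convex core and estimate the boundary terms by Crofton's formula. The use of homogeneous parameter spaces and the passage to finite coverings follow [FLPS]. The glueing along tori follows [FFL, FLMQ].

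For Theorem 3, we use the two classical subdivisions of a regular ideal cube into five regular ideal tetrahedra. Our manifolds consist of many nearly regular cubes and a few pentagonal prisms. Averaging the two subdivisions gives an efficient real cycle. The boundary forces an efficient integral cycle to choose between the subdivisions, but travelling around a row of prisms exchanges them.

The link between efficient cycles, reflections and geodesic boundary is due to Jungreis [Ju]; see also [Ku, FGM]. Counting simplices that cannot be nearly regular is the method of [FFM] in higher dimensions.

### Overview of this article

Section 2 introduces parametrised cycles. Section 3 treats hyperbolic manifolds of infinite volume, and Section 4 completes the proof of Theorem 1. The examples are built in Section 5, and their integral cycles are analysed in Section 6. The last two sections are independent of Sections 2–4.

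## 2. Parametrised fundamental cycles

### 2.1. Adding a boundary weight

Let $M$ be an oriented compact connected 3-manifold with fundamental group $\Gamma$. A *parameter space* is a standard probability space $X$ with a measure-preserving $\Gamma$-action. The complex
$$C_*(M;X)=L^\infty(X;\mathbb Z)\otimes_{\mathbb Z\Gamma}C_*(\widetilde M;\mathbb Z)$$
is normed by the sum of the $L^1$-norms of the coefficients. A *parametrised fundamental cycle* is a chain
$$c=z+\partial b+w,\tag{1}$$
where $z$ is an integral relative fundamental cycle and $w$ is supported on $\partial M$. If $S$ is a union of boundary components, $\partial_Sc$ denotes the part of $\partial c$ on $S$.

**Definition 2.1** (weighted volumes). Put $\nu(c)=|c|_1+\frac32|\partial c|_1$. Let $T$ be the union of the boundary tori of $M$, and set
$$\nu(M)=\sup_{\varepsilon>0}\ \inf\{\nu(c)\mid |\partial_Tc|_1\le\varepsilon\},$$
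where $c$ ranges over the parametrised fundamental cycles for all parameter spaces. Let $\nu_{\mathbb Z}^\infty(M)$ be the infimum of $\nu(c)/d$ over all integral relative fundamental cycles of coverings of finite degree $d$.

By taking a countable product, one can use a single parameter space for all $\varepsilon$ in the definition of $\nu(M)$.

### 2.2. Passing to finite coverings

A residually finite group $\Gamma$ has Kechris's *property MD* if every parameter space is weakly contained in $\widehat\Gamma\times[0,1]$, with trivial action on the second factor [Ke]. This product is an inverse limit of finite $\Gamma$-sets. So, given finitely many finite-valued functions on a parameter space, the joint distribution of finitely many of their translates can be approximated using functions on a finite $\Gamma$-set.

**Proposition 2.2.** *Let $M$ be irreducible, with non-empty incompressible boundary, and not a ball. Then $\nu_{\mathbb Z}^\infty(M)\le\nu(M)$.*

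*Proof.* The group $\Gamma$ embeds in the fundamental group of an irreducible manifold with non-empty toroidal boundary. Indeed, if $M$ has boundary components of higher genus, double along them and drill out a homotopically non-trivial knot in the second copy of $M$.

Irreducible manifolds with non-empty toroidal boundary are virtually fibred, by work of Agol, Wise, Przytycki–Wise and Wang–Yu (see [AFW]). Their groups are therefore virtually free-by-cyclic. Property MD holds for free groups [Ke] and for extensions of finitely generated free groups by $\mathbb Z$ [BT, Theorem 1.4]. It passes to subgroups and to overgroups of finite index [Ke]. Hence $\Gamma$ has MD.

In (1), the norms $|c|_1$ and $|\partial c|_1$ depend continuously on the joint distribution of finitely many translates of the coefficients of $b$ and $w$. We may thus replace $X$ by a finite $\Gamma$-set while changing $\nu(c)$ arbitrarily little. The new cycle is an integral relative fundamental cycle of the associated covering, with its norms divided by the degree. Some component of this covering does at least as well as the average. ∎

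## 3. An upper bound for hyperbolic manifolds of infinite volume

Put $\lambda=(\log2)/v_3$.

**Proposition 3.1** (cycles from random tilings). *Let $\Gamma<\mathrm{PSL}_2(\mathbb C)$ be discrete and torsion-free, with limit set of measure zero. Let $K\subset\mathbb H^3/\Gamma$ be a smooth compact 3-dimensional submanifold whose inclusion is a homotopy equivalence. Assume that its boundary components are aspherical and $\pi_1$-injective. For every $\varepsilon>0$, there is a parametrised fundamental cycle $c$ of $K$ with*
$$|c|_1\le\frac{\operatorname{vol}(K)}{v_3}+3\lambda\operatorname{area}(\partial K)+\varepsilon,\qquad|\partial_Sc|_1\le\lambda\operatorname{area}(S)+\varepsilon$$
*for every component $S$ of $\partial K$.*

*Proof.* Let $X$ be the space of regular tilings. It is the quotient of $\mathrm{PSL}_2(\mathbb C)$ by a lattice, so it carries an invariant probability measure.

*The dual decomposition.* Every tiling has a locally finite dual cell decomposition, whose vertices are the centres of the tetrahedra. These centres have density $1/v_3$. A regular ideal tetrahedron has inradius $\operatorname{artanh}\frac13=\frac12\log2$, so the dual graph has expected length $2\lambda$ per unit volume. By Crofton's formula, it meets a smooth surface in an expected number of $\lambda$ points per unit area.

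Choose a smooth ordered triangulation of $K$, with fundamental cycle $z$, and lift it to $\widetilde K\subset\mathbb H^3$. For almost every tiling, it is transverse to the dual decomposition. Intersection numbers with the dual cells $\tau^*$ then define an augmentation-preserving chain map
$$\Phi(\sigma)=\sum_\tau(\sigma\cdot\tau^*)\,\tau$$
to the simplicial chains of the tiling, including its ideal vertices. By the kinematic formula, each $|\Phi(\sigma)|_1$ is integrable over $X$.

*Returning to $K$.* For almost every tiling, the ideal vertices lie in distinct $\Gamma$-orbits in the domain of discontinuity $\Omega$. A Borel injection $\Omega/\Gamma\to\mathbb R$ orders them equivariantly. A Borel fundamental domain gives an equivariant map $p\colon\Omega\to\Gamma x_0\subset\widetilde K$. Also choose an equivariant family of maps $q_Y\colon\Gamma x_0\to Y$, indexed by the components $Y$ of $\partial\widetilde K$.

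The spaces $\widetilde K$ and $Y$ are contractible. We can therefore fill ordered tuples of points by singular simplices, equivariantly and compatibly with faces, so that tuples in $Y$ are filled in $Y$.

Let $\mathcal L_*(Z)$ be the $\ell^1$-completion of $L^\infty(X;\mathbb Z)\otimes C_*(Z;\mathbb Z)$. We obtain equivariant chain maps $f=p\Phi$, with values in $\mathcal L_*(\widetilde K)$, and $f_\partial=q_Yp\Phi$, from the simplicial chains of each $Y$ to $\mathcal L_*(Y)$. The prism operator gives $h$ with $\partial h+h\partial=f_\partial-f$ on the boundary.

In the coinvariants, put $c_0=f(z)+h(\partial z)$. Then $\partial c_0=f_\partial(\partial z)$. Since a prism over a triangle has three simplices, the density computations give
$$|c_0|_1\le\frac{\operatorname{vol}(K)}{v_3}+3\lambda\operatorname{area}(\partial K),\qquad|\partial_Sc_0|_1\le\lambda\operatorname{area}(S).$$

*The fundamental class.* Coning is bounded, so the augmented complex $\mathcal L_*(Z)\to L^1(X;\mathbb Z)$ is exact for contractible $Z$. Let $\iota$ be the inclusion of simplicial chains with constant coefficients. The comparison theorem for free complexes gives equivariant homotopies
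$$f-\iota=\partial k+k\partial,\qquad f_\partial-\iota=\partial k_\partial+k_\partial\partial,$$
with $k_\partial$ supported on the boundary. It also gives $l$ with $h+k-k_\partial=\partial l-l\partial$ on the boundary. Hence
$$c_0=z+\partial(kz+l\partial z)+k_\partial\partial z.$$
Approximating $kz+l\partial z$ and $k_\partial\partial z$ by finite chains with bounded coefficients yields the required cycle. ∎

We combine this with Storm's theorem, in its pared version [St]. Let $W$ be an oriented compact irreducible atoroidal 3-manifold whose boundary is incompressible and has a component of genus at least two. Then $\frac{v_3}2\|DW\|$ is the infimum of the convex core volumes of the geometrically finite hyperbolic structures on its interior without rank-one cusps.

**Corollary 3.2.** *Every such $W$ satisfies $\nu(W)\le\frac12\|DW\|+10\|\partial W\|$.*

*Proof.* Choose a structure with nearly minimal convex core volume. Its limit set has measure zero by Ahlfors's theorem. The boundary of the convex core has area $2\pi|\chi(\partial W)|=\pi\|\partial W\|$ [Th, Chapter 8].

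Take a small neighbourhood of the core, smooth it, and cut off the cusps along tori of small area. This gives $K\cong W$, with volume and boundary area arbitrarily close to those of the core. Apply Proposition 3.1, noting that $(3+\frac32)\pi\lambda<9.7$. ∎

## 4. The glueing step

### 4.1. Glueing along tori

**Proposition 4.1.** *Let $M$ be as in Proposition 2.2. Then*
$$\nu_{\mathbb Z}^\infty(M)\le\tfrac12\|DM\|+10\|\partial M\|.$$

*Proof.* Cut $M$ along incompressible tori into Seifert fibred and atoroidal pieces $M_j$. Each piece satisfies $\nu(M_j)\le\frac12\|DM_j\|+10\|\partial M_j\|$:

- For pieces with a boundary component of higher genus, this is Corollary 3.2.
- Hyperbolic pieces with toroidal boundary have parametrised fundamental cycles of norm at most $\operatorname{vol}(M_j)/v_3+\varepsilon$ with boundary of norm at most $\varepsilon$ [FLMQ, Corollary 6].
- Seifert fibred pieces have vanishing stable integral simplicial volume [FFL], and $|\partial c|_1\le4|c|_1$.

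For each piece, choose a parameter space that serves for all $\varepsilon$. Co-induce these spaces to $\pi_1(M)$, and let $X$ be the product of the results with an essentially free parameter space. Pulling back gives cycles $c_j$ over $X$ with $\nu(c_j)\le\nu(M_j)+\varepsilon$ whose boundary has norm at most $\varepsilon$ on the tori.

On each cutting torus $T$, the two boundary contributions add up to a null-homologous cycle $u_T$ of norm at most $2\varepsilon$. By the uniform boundary condition for tori [FL, Theorem 1.3], $u_T=\partial b_T$ with $|b_T|_1\le C|u_T|_1$, where $C$ is independent of $\varepsilon$. As in [FLMQ, Section 6.2], the chain $\sum c_j-\sum b_T$ is a parametrised fundamental cycle. Letting $\varepsilon\to0$ gives $\nu(M)\le\sum\nu(M_j)$.

Simplicial volume is additive along incompressible tori [So], so $\|DM\|=\sum\|DM_j\|$. Also $\|\partial M\|=\sum\|\partial M_j\|$. Now apply Proposition 2.2. ∎

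### 4.2. Attaching handles

**Lemma 4.2.** *Let $N$ be an oriented compact 3-manifold, possibly disconnected, with an integral relative fundamental cycle $c$. If $M$ is obtained by attaching $h$ oriented 1-handles to $N$, then $\|M,\partial M\|_{\mathbb Z}\le\nu(c)+3h$.*

*Proof.* Take the simplices of $c$ with multiplicity and glue a maximal family of cancelling pairs of faces. This gives a pseudomanifold $Z$ and a map $f\colon Z\to N$. The $|\partial c|_1$ unglued faces form a closed oriented surface $\Sigma$, which embeds in $Z$ except for identifications of vertices.

Every component of $\Sigma$ contains triangles of both signs, because the coefficients in the boundary of a triangle add up to $1$. Along two triangles of opposite signs we can attach the prism $\Delta^2\times[0,1]$. This costs three simplices and adds a tube to $\Sigma$.

If two components of $\Sigma$ map to the same component of $\partial N$, join them by a prism mapped into $\partial N$. After at most $|\partial c|_1/2$ steps, exactly one component of $\Sigma$ lies over each component of $\partial N$. It maps with degree one.

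Now attach one handle, with feet avoiding the images of the vertices. A degree-one map between closed connected oriented surfaces is homotopic to a pinch [Ed]. So, after a homotopy of $f|_\Sigma$, the preimage of each foot is a disc mapped homeomorphically. By an isotopy of $\Sigma$, we place these two discs inside triangles of opposite signs.

This homotopy can be made stationary on the vertices: push their tracks off the feet and move the vertices back along them. It then extends to $Z$.

Attach a prism along the two triangles. Map a cylinder joining the two discs homeomorphically onto the handle, and map the rest of the prism into the new boundary. The result is a relative fundamental cycle, as its local degree in the interior of $N$ is one. Again exactly one component of $\Sigma$ lies over each boundary component. We can therefore repeat this step for the remaining handles. ∎

### 4.3. Proof of Theorem 1

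Doubling a relative cycle gives the first inequality, and the second always holds. For closed $M$, the third is [FLMQ, Theorem 1]. So assume that $M$ is irreducible with non-empty boundary.

If $M$ is a handlebody of genus $g\ge1$, its connected $d$-sheeted coverings are handlebodies of genus $d(g-1)+1$. Applying Lemma 4.2 to a fixed cycle of the ball and letting $d\to\infty$ gives $\|M,\partial M\|_{\mathbb Z}^\infty\le3(g-1)$, which suffices.

Otherwise, $M$ is obtained by attaching $h\ge0$ handles to a disjoint union of manifolds $N_j$ as in Proposition 2.2. The double $DM$ is a connected sum of the $DN_j$ and copies of $S^1\times S^2$. Hence
$$\|DM\|=\sum\|DN_j\|,\qquad\|\partial M\|=\sum\|\partial N_j\|+4h.$$
Given finite coverings of the $N_j$, take disjoint copies to obtain a common degree $d$. Attaching $dh$ handles gives a $d$-sheeted covering of $M$. Apply Lemma 4.2 and pass to the best component. With Proposition 4.1, this yields
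$$\|M,\partial M\|_{\mathbb Z}^\infty\le\sum\nu_{\mathbb Z}^\infty(N_j)+3h\le\tfrac12\|DM\|+10\|\partial M\|.\qquad∎$$

## 5. Nearly cubical hyperbolic manifolds

### 5.1. The cubical tiling and its two subdivisions

We use the upper half-space model, with horizontal coordinate $x+iy$. Put $\omega=e^{i\pi/3}$ and $\mathcal O=\mathbb Z[\omega]$. Let $Q$ be the regular ideal cube with vertices
$$\infty,\quad0,\quad1,\quad\omega,\quad\tfrac12,\quad\tfrac\omega2,\quad\tfrac{1+\omega}2,\quad\tfrac{1+\omega}3.$$
Reflections in its faces generate a tiling $\mathcal C$.

Cutting off four alternate corners subdivides $Q$ into five regular ideal tetrahedra. The two ways of doing so extend to regular tilings $\mathcal T_0,\mathcal T_1$ that subdivide $\mathcal C$. They contain
$$T_0=(\infty,0,1,\omega)\qquad\text{and}\qquad T_1=(\infty,0,\tfrac12,\tfrac\omega2),$$
respectively. The symmetries of $\mathcal C$ permute these two tilings, which defines a homomorphism $\theta\colon\operatorname{Sym}(\mathcal C)\to\mathbb Z/2$.

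For $a\in\mathcal O$, let $H_a$ be the hemisphere of radius $1/\sqrt2$ centred at $a$. The reflection in $H_a$ preserves $\mathcal C$ and reverses the edge $(\infty,a)$, so it has $\theta=1$. For $k\in\mathbb Z$, the reflections in the planes $x=k/2$ and $y=k\sqrt3/2$ preserve $\mathcal C$ and have $\theta=0$.

Let $s_1$ and $s_2$ be the reflections in $x=0$ and $H_\omega$. The three planes
$$Y=\{y=0\},\qquad Y_+=s_2Y,\qquad Y_-=s_1s_2Y$$
lie in the 2-skeleton of $\mathcal C$.

**Lemma 5.1** (three planes leave two tilings). *The only regular tilings whose 2-skeleton contains $Y$, $Y_+$ and $Y_-$ are $\mathcal T_0$ and $\mathcal T_1$.*

*Proof.* Identify $Y$ with the upper half-plane. Then $\mathcal T_0$ induces the Farey tiling on $Y$. Call the points of $\mathrm{PSL}_2(\mathbb Z)\cdot i$ its *edge midpoints*.

A hemisphere with centre $x_0+iy_0$ and radius $\rho<y_0$ has distance $\operatorname{arcosh}(y_0/\rho)$ from $Y$. The common perpendicular meets $Y$ above $x_0$, at height $\sqrt{y_0^2-\rho^2}$. The planes $Y_\pm$ have centres $\pm\frac12+\frac i{\sqrt3}$ and radius $\frac1{2\sqrt3}$. So their distance from $Y$ is $\operatorname{arcosh}2$, and the feet on $Y$ are $p_\pm=(\pm1+i)/2$.

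We claim that, for two planes at distance $\operatorname{arcosh}2$ in the 2-skeleton of any regular tiling, the feet are edge midpoints. We may assume that the tiling is $\mathcal T_0$, that the first plane is $Y$, and that the second lies in $y>0$. Using $\mathrm{PSL}_2(\mathbb Z)$, we may also assume that the foot has height at least $\sqrt3/2$. This height is $\sqrt3\rho$, so $\rho\ge\frac12$.

The second plane is the image of $Y$ under a matrix in $\mathrm{GL}_2(\mathcal O)$ with bottom row $(c,d)$. Thus
$$\rho=\frac1{2|\operatorname{Im}c\bar d|}=\frac1{\sqrt3\,k}$$
for a positive integer $k$, which must be $1$. Hence $(c,d)$ is a $\mathbb Z$-basis of $\mathcal O$. Multiplying on the right by $\mathrm{GL}_2(\mathbb Z)$, we may assume that $(c,d)=(1,\omega)$. The images of $\infty,0,-1$ then form a unit triangle of $\mathcal O$. Its centre has $y_0=2\rho=2/\sqrt3$, which forces $x_0\in\mathbb Z$. The foot is $x_0+i$, proving the claim.

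So a tiling as in the statement induces a copy of the Farey tiling on $Y$ in which $p_+$ and $p_-$ are edge midpoints. Their distance is $\operatorname{arcosh}3$.

For $\gamma\in\mathrm{SL}_2(\mathbb Z)$, the number $2\cosh d(i,\gamma i)$ is the sum of the squares of the entries of $\gamma$. Hence the edge midpoints at distance $\operatorname{arcosh}3$ from $i$ are $i\pm2$ and $(i\pm2)/5$. The symmetries of the Farey tiling that fix $i$ permute these transitively. Therefore any two of the induced tilings differ by an isometry of $Y$ fixing $p_+$ and $p_-$. There are only two such isometries, and one face determines a regular tiling. ∎

### 5.2. The polyhedra

We use Andreev's theorem in the following form [RHD]. Consider a simple abstract polyhedron with at least six faces and with angles in $(0,\pi/2]$. It has a compact hyperbolic realisation if and only if the angle sum is greater than $\pi$ at each vertex, less than $\pi$ along each prismatic 3-circuit, and less than $2\pi$ along each prismatic 4-circuit. The realisation is unique. By Schläfli's formula, decreasing an angle within this range increases the volume.

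For $n\ge3$, let $G$ be the set of points with $0\le x\le1$ and $0\le y\le\sqrt3\,n$ that lie on or above all $H_a$. Its hemispherical faces project to the Voronoi cells of $\mathcal O$, cut off by the rectangle. Their centres have the form
$$k\sqrt3\,i,\qquad1+k\sqrt3\,i,\qquad\omega+k\sqrt3\,i.$$
Faces of the third kind meet the planes $x=0$ and $x=1$ at angle $\pi/4$. All other dihedral angles are right angles. The only ideal vertex is $\infty$, and $\operatorname{vol}(G)$ is proportional to $n$.

Let $B\subset Y$ and $B'\subset\{y=\sqrt3\,n\}$ be the two end faces. Replace the ideal vertex by a *new edge* between $B$ and $B'$, with angle $\pi/2$.

**Lemma 5.2.** *The resulting abstract polyhedron has a compact realisation $\widehat G$, and $\operatorname{vol}(\widehat G)\ge\operatorname{vol}(G)-O(1/n)$.*

*Proof.* At least two of the three angles at each vertex are right angles. There is no prismatic 3-circuit. Each prismatic 4-circuit crosses an edge between a face of the third kind and one of the faces $x=0$, $x=1$, so it contains an angle $\pi/4$. Andreev's theorem applies.

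Take a closed orientable manifold covering the reflection orbifold $\widehat G$. The preimage of the new edge is a link whose complement covers the orbifold $G$. The horospheres of height $1$ bound disjoint cusp neighbourhoods, on which the meridians have length $\ell=4\sqrt3\,n$. By [FKP, Theorem 1.1], Dehn filling along slopes of length at least $\ell>2\pi$ multiplies the volume by at least $(1-(2\pi/\ell)^2)^{3/2}$. The estimate follows. ∎

Let $A$ be the face of $G$ in $H_{\sqrt3i}$. It is a compact quadrilateral, orthogonal to its four neighbours. We call these neighbours the *side faces*. The reflections in them are $s_1,s_2$ and two further reflections $s_3,s_4$.

The group $\Delta=\langle s_1,\dots,s_4\rangle$ tiles the plane of $A$ by copies of $A$. We call the corresponding copies of $G$ *tiles*. A *gallery* is a sequence of tiles in which consecutive tiles share a side face.

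Let $e$ be the edge of $G$ fixed by $s_1$ and $s_2$. It has angle $\pi/4$ and joins the centres of two adjacent cubes of $\mathcal C$. It ends orthogonally on $A$ and on $H_0$.

**Setup 5.3** (the manifolds). Fix $L\in\mathbb N$.

1. In the plane of $A$, consider the sector of angle $\pi/4$ at $e\cap A$ that contains $A$. Choose $L$ disjoint galleries over this sector, without repeated tiles, each running from a side face over one boundary ray to a side face over the other. For instance, follow generic circular arcs of sufficiently different radii.

2. Starting from $G$, double repeatedly along faces that are adjacent to the face containing $A$ and do not contain $e$. The angles remain $\pi/2$ or $\pi/4$. A mirror used for doubling never bounds again, and only finitely many mirrors meet a compact set. So we reach a Coxeter polyhedron $P$ that contains all $L$ galleries and still has $e$ as an edge. The number of its tiles does not depend on $n$.

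3. Perform the same doublings on $\widehat G$. Then decrease the angle at the single edge $e$ from $\pi/4$ to $\pi/5$. Andreev's conditions persist, since the other angles at the ends of $e$ are right angles. Call the result $\widehat P$. By Lemma 5.2 and Schläfli's formula, we can choose $n$ so large that
$$\operatorname{vol}(\widehat P)\ge\operatorname{vol}(P)-v_3.\tag{2}$$

Each face of $P$ consists of copies of a single face of $G$, and the tiles are glued only along side faces. Call the faces made of copies of $B$ *boundary faces*, both in $P$ and in $\widehat P$. The only side face adjacent to $B$ is $x=0$, so a boundary face consists of one or two copies of $B$. In $\widehat P$, the boundary faces are disjoint right-angled pentagons or hexagons, orthogonal to all their neighbours.

Let $R$ be generated by the reflections in all other faces of $\widehat P$. Then $\widetilde M=R\cdot\widehat P$ is convex and is bounded by disjoint planes. Choose a torsion-free orientation-preserving subgroup $\Gamma<R$ of finite index $m$, and put
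$$M=\widetilde M/\Gamma.$$
This is a compact hyperbolic manifold with geodesic boundary and volume $m\operatorname{vol}(\widehat P)$.

### 5.3. An efficient real cycle

Truncating the cusps of $P$ gives a space homeomorphic to $\widehat P$, in which each horospherical rectangle becomes part of a boundary face. Assemble copies of $P$ in the same pattern as the copies of $\widehat P$ in $\widetilde M$, and include their ideal vertices. The resulting space $\mathcal X$ is obtained from $\widetilde M$ by collapsing disjoint strips in $\partial\widetilde M$ to points.

Let $\mathcal V$ be the set of these points. The strip of $v\in\mathcal V$ contains a geodesic line $\ell_v$ made of copies of the new edge. The stabiliser $\Gamma_v$ is infinite cyclic and preserves $\ell_v$.

All faces of $P$ lie in mirrors of $\mathcal C$, and the boundary faces lie in its 2-skeleton. So $\mathcal X$ is locally modelled on $\mathcal C$, except along the $R$-translates of $e$. These form disjoint lines of cone angle $5\pi/2$.

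Thus $\mathcal X$ is a cell complex with vertex set $\mathcal V$. Its 3-cells are cubes and pentagonal prisms, each prism consisting of five quarter cubes. The group $\Gamma$ acts freely on the cells of positive dimension. Let $n_4$ and $n_5$ be the numbers of orbits of cubes and prisms. Both ends of $e$ have stabiliser of order $20$ in $R$, so
$$n_5=\frac m{10},\qquad m\operatorname{vol}(P)=5v_3\Bigl(n_4+\frac54n_5\Bigr).$$
Together with (2), this gives
$$5n_4+16n_5\le\frac{\operatorname{vol}(M)}{v_3}+2m.\tag{3}$$

**Definition 5.4.** Consider the ten oriented tetrahedra in the two subdivisions of a cube of $\mathcal X$. The cube is *$\varepsilon$-regular* if each of them has signed volume at least $(1-\varepsilon)v_3$ whenever each vertex $v$ is placed at an endpoint of $\ell_v$.

**Proposition 5.5.** *In Setup 5.3:*

1. *We have $\|M,\partial M\|\le\operatorname{vol}(M)/v_3+2m$.*
2. *At most $64m/\varepsilon$ orbits of cubes fail to be $\varepsilon$-regular.*

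*Proof.* Let $V$ be a $\Gamma$-set with an equivariant surjection onto $\pi_0(\partial\widetilde M)$. Let $C_*(V)$ be the real oriented chain complex of the full simplex on $V$. Let $D_*(V)$ be the coinvariants of its quotient by the simplices contained in a single fibre.

By acyclicity, there is an equivariant augmentation-preserving chain map $C_*(\widetilde M)\to C_*(V)$ that carries each boundary plane into the simplex on its fibre. It is unique up to an equivariant homotopy with the same property. So the fundamental class defines a class $[M]_V\in H_3(D_*(V))$, naturally in $V$.

Define an equivariant chain map from the cellular chains of $\mathcal X$ to $C_*(\mathcal V)$ as follows:

- Vertices and edges go to the corresponding simplices.
- A square goes to the average of its two triangulations.
- A pentagon goes to one of its triangulations.
- A cube goes to the average of its two subdivisions.
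- A prism goes to the cone from one vertex over the image of its boundary.

This is a chain map because the two subdivisions of a cube use opposite diagonals on every face. The collapse $\widetilde M\to\mathcal X$ has degree one over every 3-cell. Hence the sum of the images of the 3-cells, one from each orbit, is a cycle $c$ representing $[M]_{\mathcal V}$. A cube contributes total weight $5$, and a prism at most $5\cdot2+2\cdot3=16$.

Put $V=\mathcal V\sqcup\partial\widetilde M$. In $D_*(V)$, the cycle $c$ is homologous to the vertex chain of any straight relative fundamental cycle with all vertices on the boundary.

*Ad 1.* By Hahn–Banach, there is a relative cocycle $f$ of norm at most one whose value on the fundamental class is $\|M,\partial M\|$. After straightening and alternating, $f$ is an invariant function of four points of $\widetilde M$ that vanishes on each boundary plane.

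We apply Gromov's averaging argument [Gr]. Choose, equivariantly, a $\Gamma_v$-invariant mean on each $\ell_v$, and give each point of $\partial\widetilde M$ its Dirac mean. Apply these means successively in the four variables, and alternate. This extends $f|_{(\partial\widetilde M)^4}$ to a cocycle $\bar f$ on $D_*(V)$ of norm at most one. Therefore $\|M,\partial M\|=\bar f(c)\le5n_4+16n_5$, and (3) applies.

*Ad 2.* Extend the signed volume cocycle in the same way, now averaging over the two endpoints of $\ell_v$. The extension $\overline{\operatorname{vol}}$ takes the value $\operatorname{vol}(M)$ on $c$. By (3), the weighted sum of the non-negative numbers $1-\overline{\operatorname{vol}}(\sigma)/v_3$ over the terms of $c$ is at most $2m$. A tetrahedron in a cube has weight $\frac12$ and $16$ choices of endpoints. So each orbit of cubes that are not $\varepsilon$-regular contributes at least $\varepsilon/32$. ∎

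## 6. Proofs of the non-approximation results

**Proposition 6.1.** *There is an absolute constant $L_0$ with the following property. If a manifold $M$ from Setup 5.3 has an integral relative fundamental cycle $z$ with*
$$|z|_1\le\frac{\operatorname{vol}(M)}{v_3}+3m,$$
*then $L\le L_0$.*

The proof occupies Sections 6.1–6.3. All constants, and all thresholds for $\varepsilon$, are independent of $L$, $P$, $\Gamma$ and $z$.

We use three standard facts about geodesic tetrahedra in $\overline{\mathbb H^3}$ [Th, Chapter 6], [FFM, Section 2]:

- The volume is at most $v_3$, with equality only for regular ideal tetrahedra.
- The volume is continuous at quadruples with at least three distinct points.
- The volume is at most half the area of any face.

Straighten $z$ and lift it to a locally finite family of oriented simplices in $\widetilde M$, repeated according to multiplicity. Call a simplex *good* if its signed volume is at least $(1-\varepsilon)v_3$, and *bad* otherwise. Summing over orbits, we have
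$$\sum_\sigma\Bigl(1-\frac{\operatorname{vol}(\sigma)}{v_3}\Bigr)\le3m.\tag{4}$$
In particular, there are at most $3m/\varepsilon$ orbits of bad simplices.

### 6.1. Regular tiles

From now on, *tiles* are the copies of $G$ in $\mathcal X$. Each tile $g$ has a chart onto $G$, and we write $gs_i$ for its neighbour across the $i$-th side face.

Let $Q_g$ be the 3-cell containing the part of $g$ that corresponds to $Q\cap G$. Let $Y_g$ be the plane of $\partial\widetilde M$ that corresponds to its face $B$. The vertex $o=B\cap H_0\cap H_1$ of $G$ is the centre of the square $(\infty,0,\frac12,1)$. Let $o_g\in Y_g$ be the corresponding vertex of the relevant translate of $\widehat P$. Exactly four tiles share this point.

For each word $w$ of length at most two in $s_1,\dots,s_4$, fix a generic path from $Q\cap G$ to $w(Q\cap G)$ through the corresponding gallery. These paths can be chosen independently of $n$. Let $k$ bound the number of cube faces that each of them crosses.

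Call $g$ *regular* if all 3-cells that can be reached from $Q_g$ by crossing at most $k$ faces are $\varepsilon$-regular cubes.

Choose $\Gamma$-equivariantly an endpoint $\xi(v)$ of each $\ell_v$. If $Q_g$ is an $\varepsilon$-regular cube, let $\varphi_g$ be the isometry of $\mathbb H^3$ that sends $\infty,0,1$ to the $\xi$-images of the corresponding vertices of $Q_g$. We take it to preserve orientation exactly when the chart of $g$ does.

**Lemma 6.2** (geometry near a regular tile). *Consider any sequence of manifolds from Setup 5.3 and regular tiles $g$, with $\varepsilon\to0$. Let $w$ be a word of length at most two.*

1. *For each vertex $v$ of $Q_{gw}$, both endpoints of $\varphi_g^{-1}(\ell_v)$ converge to the corresponding vertex of $wQ$. In particular, $\varphi_g^{-1}\varphi_{gw}\to w$ and $\varphi_g^{-1}(Y_{gw})\to wY$.*
2. *We have $\varphi_g^{-1}(o_g)\to o$.*

*Moreover, for all sufficiently small $\varepsilon$:*

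3. *The discs $D_g\subset Y_g$ of radius $\frac12$ about $o_g$, for regular $g$, are pairwise equal or disjoint.*
4. *A ball of radius $r$ contains $o_g$ for at most $\beta(r)$ regular tiles, where $\beta$ is an absolute function.*

*Proof.* *Ad 1.* An ideal tetrahedron is determined by three vertices and its shape. The shapes in question converge to the regular shape with the prescribed orientation. So convergence spreads from the three normalised vertices through $Q_g$, and then from cube to cube along the chosen path. This applies to either endpoint of each line.

*Ad 2.* A half-turn in $R$ fixes $o_g$ and exchanges opposite vertices of the boundary square around it. Hence $o_g$ lies on two geodesics whose $\varphi_g^{-1}$-images converge to the diagonals of $(\infty,0,\frac12,1)$.

*Ad 3.* Cut each hexagonal boundary face into two right-angled pentagons, along the common perpendicular of its new edge and the opposite side. The four pentagons around $o_g$ form a right-angled octagon. Its alternate sides lie on the four lines $\ell_v$ of the square. These octagons tile $\partial\widetilde M$. By part 1, the normalised octagon converges to a regular ideal square, whose inradius is $\operatorname{arsinh}1>\frac12$.

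*Ad 4.* The half-balls erected on distinct discs $D_g$, outside $\widetilde M$, are disjoint. Compare volumes. ∎

A simplex is *$r$-near* $g$ if one of its faces meets the ball of radius $r$ about $o_g$ in area greater than $\pi/2$. A triangle has area at most $\pi$, so two such balls for the same face must intersect. Each simplex is therefore $r$-near at most $4\beta(2r)$ regular tiles.

Call $g$ *clean* if it is regular and no bad simplex is $(1/\varepsilon)$-near it. Each 3-cell has at most seven neighbours and equals $Q_g$ for a bounded number of tiles. So Proposition 5.5, the equality $n_5=m/10$ and (4) give
$$\#\{\text{orbits of tiles that are not clean}\}\le C(\varepsilon)\,m.\tag{5}$$

### 6.2. Propagation of the subdivision

Give $\overline{\mathbb H^3}$ the Euclidean metric of the ball model. Two simplices are *$\delta$-close* if their vertices can be matched at distance at most $\delta$. Fix a ball $U\subset T_0\cap T_1$ and $\delta>0$ such that, for $j=0,1$:

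- every simplex $\delta$-close to $T_j$ contains $U$;
- no other tetrahedron of $\mathcal T_0$ or $\mathcal T_1$ is $\delta$-close to $T_j$.

We say that $g$ *has state* $j\in\mathbb Z/2$ if $\varphi_g^{-1}(\sigma)$ is $\delta$-close to $T_j$ for some good simplex $\sigma$. A tile may have no state, one state or both states.

**Lemma 6.3** (propagation). *Fix $r>0$. For all sufficiently small $\varepsilon$, every clean tile $g$ satisfies:*

1. *If a good simplex is $r$-near $g$, then $g$ has a state.*
2. *If $g$ has state $j$, then $gs_i$ has state $j+\theta(s_i)$ for every $i$.*

*Proof.* Suppose there is a sequence of counterexamples with $\varepsilon\to0$. Normalise each by $\varphi_g^{-1}$. After passing to a subsequence, the same assertion fails throughout, the convex sets $\widetilde M$ converge to a closed convex set $K$, and the vertices of the given good simplices converge.

Under either hypothesis, the limit simplex $T$ has a non-degenerate face. By continuity of volume, $T$ is regular and ideal. Let $\mathcal T$ be the regular tiling containing $T$. Let $\mathcal A$ be the set of its tetrahedra that are limits of good simplices along our sequence. They all lie in $K$.

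Suppose a face $F$ of $T'\in\mathcal A$ meets the interior of $K$. The approximating faces are eventually not contained in $\partial\widetilde M$, so they cancel against faces of other simplices. These faces converge to an ideal triangle, so the other simplices are eventually $(1/\varepsilon)$-near $g$. As $g$ is clean, they are good.

Being positively oriented, these simplices lie on the other side of the common face. By continuity of volume, they converge to the reflection of $T'$ in $F$. So this reflection belongs to $\mathcal A$.

Following generic segments from $T$, we see that $\mathcal A$ contains every tetrahedron of $\mathcal T$ that meets the interior of $K$. Thus $K$ is the union of $\mathcal A$, and $\partial K$ lies in the 2-skeleton of $\mathcal T$. By Lemma 6.2, the planes $Y,Y_+,Y_-$ are limits of boundary planes, so they lie in $\partial K$. Lemma 5.1 gives $\mathcal T=\mathcal T_a$ for some $a\in\mathbb Z/2$.

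Lemma 6.2 also shows that $K$ contains $Q$ and every $s_iQ$. Hence $T_a\in\mathcal A$, so $g$ eventually has state $a$. This proves part 1.

In part 2, the choice of $\delta$ forces $T=T_j$, so $a=j$. The tetrahedron $s_iT_{j+\theta(s_i)}$ belongs to $\mathcal T_j$ and lies in $s_iQ$. It therefore belongs to $\mathcal A$. Since $\varphi_g^{-1}\varphi_{gs_i}\to s_i$, the tile $gs_i$ eventually has the asserted state. ∎

### 6.3. Proof of Proposition 6.1

*The constants.* Let $a_0$ be the area of a hyperbolic disc of radius $\frac12$, and put $\eta=a_0/(4\pi)<0.1$. Every hyperbolic triangle is contained in an ideal one. So there is $\rho>0$ such that every triangle has all but $\eta$ of its area in some disc of radius $\rho$.

Put $r=2\rho+1$. Fix $\varepsilon\le0.01$ so small that parts 3 and 4 of Lemma 6.2 and Lemma 6.3 hold, and that $d(\varphi_g(o),o_g)\le1$ for regular tiles. Every face of a good simplex then has area at least $2(1-\varepsilon)v_3>2$. From now on, the constants implicit in $O(m)$ are absolute.

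*Closed galleries.* Take one of the $L$ galleries in $P$. Its images under the dihedral group of order ten fixing $e$ join up to a closed gallery in $\mathcal X$. Each step of the original gallery occurs ten times. In addition, there are five steps of type $s_1$ and five of type $s_2$. The sum of $\theta$ over all steps is therefore
$$5\theta(s_1)+5\theta(s_2)=1\in\mathbb Z/2.\tag{6}$$

Call the $R$-translates of the first tiles of the $L$ galleries *initial*. They form $Lm$ orbits under $\Gamma$. Distinct $R$-translates of the closed galleries have no tile in common, and each contains ten initial tiles. By Lemma 6.3 and (6), every initial tile $g$ is of at least one of the following kinds:

- **(a)** Its closed gallery contains a tile that is not clean.
- **(b)** It is clean and has both states.
- **(c)** It is clean and no good simplex is $r$-near it.

We count the orbits of each kind.

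*Kind (a).* By (5), there are $O(m)$ such orbits.

*Kind (b).* Two distinct positively oriented simplices contain $\varphi_g(U)$. Each has weight one, while the signed count of all simplices over a generic point is one. So almost every point of $\varphi_g(U)$ lies in a negatively oriented simplex.

By (4), the negatively oriented simplices have total volume at most $3mv_3$ in $M$. By part 4 of Lemma 6.2, the balls $\varphi_g(U)$ have bounded overlap. Hence there are $O(m)$ such orbits.

*Kind (c).* Let $N$ be the number of these orbits. Let $S\subset\partial M$ be the preimage of the boundary faces of $\widehat P$ that belong to the $L$ first tiles. It is a union of boundary components and has area at most $\pi Lm$.

The faces of simplices of $z$ that lie in $S$ form a fundamental cycle of $S$. They cover $S$, and their signed areas add up to $\operatorname{area}(S)$. Only $O(m)$ of them belong to bad simplices. Those belonging to good simplices are positively oriented and have area greater than $2$. So there are at most $\frac\pi2Lm+O(m)$ of the latter.

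Let $F$ be a lift of such a face of a good simplex. Choose a disc of radius $\rho$ containing all but $\eta$ of its area. If this disc met $D_g$, the simplex would be $r$-near $g$, because $2-\eta>\pi/2$. Hence $F$ meets the union of the discs of kind (c) in area at most $\eta$.

By part 3 of Lemma 6.2, these discs cover an area of at least $a_0N/4$ in $S$. Therefore
$$\frac{a_0}4N\le\eta\cdot\frac\pi2Lm+O(m),\qquad\text{that is,}\qquad N\le\frac12Lm+O(m).$$

Adding the three counts gives $Lm\le\frac12Lm+O(m)$. So $L$ is bounded by an absolute constant. ∎

### 6.4. Proofs of Theorem 3 and Corollary 4

*Proof of Theorem 3.* Take $M$ from Setup 5.3 with $L>L_0$. A connected $d$-sheeted covering $M'$ of $M$ arises from the same setup, with a subgroup of index $dm$. Proposition 6.1 gives
$$\|M',\partial M'\|_{\mathbb Z}>d\Bigl(\frac{\operatorname{vol}(M)}{v_3}+3m\Bigr).$$
Together with Proposition 5.5, this yields
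$$\|M,\partial M\|\le\frac{\operatorname{vol}(M)}{v_3}+2m<\frac{\operatorname{vol}(M)}{v_3}+3m\le\|M,\partial M\|_{\mathbb Z}^\infty.\qquad∎$$

*Proof of Corollary 4.* The upper bound follows from Theorem 1. The manifold $M$ above has positive first Betti number, since its boundary has positive genus. So it has a connected covering of every degree $d$.

Passing to this covering multiplies $\|M,\partial M\|$ and $\|\partial M\|$ by $d$, and multiplies $\|M,\partial M\|_{\mathbb Z}^\infty$ by at least $d$. Hence $E(t)\ge m\lfloor t/\|\partial M\|\rfloor$. ∎

## References

- **[AFW]** M. Aschenbrenner, S. Friedl, H. Wilton, *3-manifold groups*, EMS, 2015.
- **[BFP]** M. Bucher, R. Frigerio, C. Pagliantini, *The simplicial volume of 3-manifolds with boundary*, J. Topol. 8 (2015).
- **[BT]** L. Bowen, R. Tucker-Drob, *On a co-induction question of Kechris*, Israel J. Math. 194 (2013).
- **[Ed]** A. Edmonds, *Deformation of maps to branched coverings in dimension two*, Ann. of Math. 110 (1979).
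- **[FFL]** D. Fauser, S. Friedl, C. Löh, *Integral approximation of simplicial volume of graph manifolds*, Bull. Lond. Math. Soc. 51 (2019).
- **[FFM]** S. Francaviglia, R. Frigerio, B. Martelli, *Stable complexity and simplicial volume of manifolds*, J. Topol. 5 (2012); arXiv:1201.0660.
- **[FGM]** R. Frigerio, E. Grammatica, B. Martelli, *Efficient cycles of hyperbolic manifolds*, arXiv:2309.17198.
- **[FKP]** D. Futer, E. Kalfagianni, J. Purcell, *Dehn filling, volume, and the Jones polynomial*, J. Differential Geom. 78 (2008).
- **[FL]** D. Fauser, C. Löh, *Variations on the theme of the uniform boundary condition*, J. Topol. Anal. 13 (2021).
- **[FLMQ]** D. Fauser, C. Löh, M. Moraschini, J. P. Quintanilha, *Stable integral simplicial volume of 3-manifolds*, arXiv:1910.06120.
- **[FLPS]** R. Frigerio, C. Löh, C. Pagliantini, R. Sauer, *Integral foliated simplicial volume of aspherical manifolds*, Israel J. Math. 216 (2016).
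- **[FP]** R. Frigerio, C. Pagliantini, *The simplicial volume of hyperbolic manifolds with geodesic boundary*, Algebr. Geom. Topol. 10 (2010).
- **[Gr]** M. Gromov, *Volume and bounded cohomology*, Publ. Math. IHÉS 56 (1982).
- **[Ju]** D. Jungreis, *Chains that realize the Gromov invariant of hyperbolic manifolds*, Ergodic Theory Dynam. Systems 17 (1997).
- **[Ke]** A. Kechris, *Weak containment in the space of actions of a free group*, Israel J. Math. 189 (2012).
- **[Ku]** T. Kuessner, *Efficient fundamental cycles of cusped hyperbolic manifolds*, Pacific J. Math. 211 (2003).
- **[RHD]** R. Roeder, J. Hubbard, W. Dunbar, *Andreev's theorem on hyperbolic polyhedra*, Ann. Inst. Fourier 57 (2007).
- **[So]** T. Soma, *The Gromov invariant of links*, Invent. Math. 64 (1981).
- **[St]** P. Storm, *Hyperbolic convex cores and simplicial volume*, Duke Math. J. 140 (2007); arXiv:math/0409312.
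- **[Th]** W. Thurston, *The geometry and topology of three-manifolds*, Princeton lecture notes, 1979.
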